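\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kR}{k_{\text{R}}}
\newcommand{\ER}{E_{\text{R}}}

\begin{document}

\title{Trap-size scaling of the Dicke-type transition in a spin-orbit coupled
Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{The transition between the spin polarized and spin balanced states of a
Raman-dressed condensate is often described by the Dicke model. This description
keeps a single motional mode, and its error in a trap has not been controlled.
Here we analyze the full one-dimensional Gross-Pitaevskii problem with
spin-independent repulsion. We prove that the Dicke polarization is correct up to
an error of order $\boldsymbol{1/(k_{\text{R}}R)}$, uniformly through the critical
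point, where $\boldsymbol{R}$ is the cloud radius and $\boldsymbol{k_{\text{R}}}$
the recoil wave number. This order is optimal. In the critical region the Dicke
curve is replaced by a scaling function that is independent of the interaction
strength. The scaled polarization sets in at the Raman coupling
$\boldsymbol{4E_{\text{R}}-\lambda_*\hbar^2/2mR^2}$, where
$\boldsymbol{E_{\text{R}}}$ is the recoil energy and
$\boldsymbol{\lambda_*\approx7.3}$ is fixed by a spheroidal equation of order
$\boldsymbol{\sqrt6}$. The mode that orders is not the uniform mode of the Dicke
model, but vanishes at the surface of the cloud with an irrational exponent.}
\end{abstract}

\maketitle

Raman dressing couples the spin of an ultracold atom to its momentum and gives
Bose-Einstein condensates (BECs) a tunable double-well dispersion~\cite{Lin}. In
a uniform spin-orbit (SO) coupled gas the two wells merge at the Raman coupling
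$\Omega=4\ER$, and the spin polarization disappears
continuously~\cite{Li,Review}. Following a proposal by Zhang, Chen and
Zhang~\cite{ZCZ}, Hamner \textit{et al.}~\cite{Hamner} measured this transition
in a harmonic trap and interpreted it as the superradiant transition of the Dicke
model~\cite{Dicke,Hepp}. Their theory assigns one oscillator mode to all atoms
and treats the density as uniform. It predicts a polarization that does not
depend on the trap.

The status of this reduction has been examined recently. Hasan and
Gietka~\cite{Hasan} showed that it is a variational restriction rather than an
identity, since the spins also couple to all relative motional modes. Numerical
studies of trapped atoms found that the trap lowers the critical
coupling~\cite{Zhu,Chen}. Rigorous work on the Gross-Pitaevskii (G-P) energy has
established the existence of ground states, their uniqueness in special cases,
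and their limits for extreme values of the couplings~\cite{Bao}. To our
knowledge, neither the error of the Dicke prediction nor the form of the
transition in a large trapped cloud has been derived. The usual Thomas-Fermi
argument is insufficient here, because the effective mass diverges at the
critical point.

In this work we determine both within G-P theory, without any ansatz for the wave
function. We show that the trapped ground state has the twofold structure of the
Dicke model and obtain the optimal order of the error in its polarization. We
then derive the scaling function that describes the transition, in the sense of
trap-size scaling~\cite{Vicari}. All results are analytic and are proved in
Methods.

\bigskip
{\LARGE \textbf{Results}}

\textbf{Description of the trapped condensate:} We use the one-dimensional (1D)
model of Ref.~\cite{Hamner} at zero detuning. The small differences between the
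scattering lengths are neglected, as they are in the final predictions of that
work. A ground state $\psi=(\psi_\uparrow,\psi_\downarrow)$ minimizes
\begin{equation}
E[\psi]=\int dx\left\{\psi^\dagger\left[\frac{(p_x+\hbar\kR\sigma_z)^2}{2m}
+\frac{\Omega}{2}\sigma_x+\frac{m\omega_x^2x^2}{2}-\mu\right]\psi
+\frac g2|\psi|^4\right\},
\label{E}
\end{equation}
with $g>0$ and $\Omega>0$. Fixing the atom number $N=\int|\psi|^2$ instead of
$\mu$ gives the same states (see Methods). With $\ER=\hbar^2\kR^2/2m$, the bottom
of the lower band is $E_{\text s}=-\Omega^2/16\ER$ for $\Omega\le4\ER$ and
$E_{\text s}=\ER-\Omega/2$ otherwise. The mean-field energy at the trap center
and the Thomas-Fermi radius are
\[
U=\mu-E_{\text s},\qquad R=\sqrt{2U/m\omega_x^2}.
\]
The order parameter is $P=N^{-1}\int(|\psi_\uparrow|^2-|\psi_\downarrow|^2)$, for
which the Dicke model predicts
\[
P_{\text D}=\sqrt{1-(\Omega/4\ER)^2}\quad(\Omega\le4\ER),\qquad
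P_{\text D}=0\quad(\Omega\ge4\ER).
\]

We consider large clouds, $\kR R\to\infty$, with $U\ge U_0$ and
$\Omega_0\le\Omega\le\Omega_1$. Here $U_0$, $\Omega_0$ and $\Omega_1$ are
arbitrary fixed positive multiples of $\ER$, and the constants below may depend
on them. This regime includes both a weak trap at fixed density and
$N\to\infty$ in a fixed trap.

\textbf{Symmetry breaking in the trap:} The energy is invariant under a global
phase and under $\Theta\psi=-\sigma_x\psi^*$, which reverses spin and momentum.
The first result holds for a cloud of any size.

\smallskip\noindent
(I) \textit{The ground state is unique up to a phase and $\Theta$. Either it is
$\Theta$-invariant up to a phase, and $|\psi_\uparrow|=|\psi_\downarrow|$
everywhere, or there are exactly two ground states up to phases, and
$|\psi_\uparrow|^2-|\psi_\downarrow|^2$ has no zero.}
\smallskip

In particular, a ground state never contains domains of opposite polarization.
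From now on we choose the one with $|\psi_\uparrow|\ge|\psi_\downarrow|$. Its
mass current vanishes, so that $\langle p_x\rangle=-\hbar\kR P$. The analog of
the photon number in Ref.~\cite{Hamner}, the squared quasi-momentum, is therefore
determined by $P$.

\textbf{Accuracy of the Dicke polarization:} The Dicke prediction holds locally
in the cloud, with an error bound that does not deteriorate at the critical
point.

\smallskip\noindent
(II) \textit{For large $\kR R$ one has $gN=\frac43UR\,[1+O(1/\kR R)]$ and,
uniformly in $\Omega$ and $U$,}
\begin{equation}
|P-P_{\text D}|\le\frac1N\int
\Big||\psi_\uparrow|^2-|\psi_\downarrow|^2-P_{\text D}|\psi|^2\Big|\,dx
\le\frac{C}{\kR R}.
\label{law}
\end{equation}

\textbf{Scaling at the critical point:} The error in Eq.~\ref{law} is comparable
to $P_{\text D}$ itself when $|\Omega-4\ER|\sim\hbar^2/2mR^2$. We therefore set
\[
\Omega=4\ER-\lambda\frac{\hbar^2}{2mR^2},\qquad y=\frac xR,\qquad
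\phi(y)=\sqrt{1-y^2}.
\]
In this window the scaled local polarization $u(y)$ is governed by
\begin{equation}
\mathcal F[u]=\int_{-1}^1\left[\phi^2\left(u'^2-\lambda u^2+u^4\right)
+\left(\frac6{\phi^2}-2\right)u^2\right]dy .
\label{F}
\end{equation}
The terms $-\lambda u^2+u^4$ are the Landau expansion of the Dicke energy. The
gradient term is the stiffness of a condensate with quartic
dispersion~\cite{Po}. The last term comes from the inhomogeneous density and is
absent in a local density approximation. Stationary points obey
\begin{equation}
-(\phi^2u')'+\left(\frac6{\phi^2}-2\right)u+\phi^2(2u^3-\lambda u)=0,
\label{EL}
\end{equation}
whose linear part is the spheroidal wave equation of order
$\sqrt6$~\cite{DLMF}. Its lowest eigenvalue is
\begin{equation}
\lambda_*=\inf_{v\in C_c^\infty(-1,1)}
\frac{\int[\phi^2v'^2+(6/\phi^2-2)v^2]}{\int\phi^2v^2},
\qquad 7.29<\lambda_*<7.31 .
\label{lam}
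\end{equation}
For $\lambda>\lambda_*$, Eq.~\ref{EL} has exactly one positive bounded solution
$u_\lambda$. For $\lambda\le\lambda_*$ we put $u_\lambda=0$. Our main result is
the following.

\smallskip\noindent
(III) \textit{Let $\kR R\to\infty$ with $U\ge U_0$, and let $\lambda$ be fixed or
converge. Then}
\begin{equation}
\kR R\,\frac{|\psi_\uparrow|^2-|\psi_\downarrow|^2}{|\psi|^2}\bigg|_{x=Ry}
\longrightarrow u_\lambda(y),\qquad
\kR R\,P\longrightarrow\Phi(\lambda)=\frac34\int_{-1}^1\phi^2u_\lambda\,dy,
\label{scaling}
\end{equation}
\textit{where the first limit is uniform on compact subsets of $(-1,1)$.}
\smallskip

The function $\Phi$ contains no parameter. It vanishes exactly for
$\lambda\le\lambda_*$, and grows as $\sqrt{\lambda-\lambda_*}$ just above
$\lambda_*$. The scaled polarization thus sets in at
\begin{equation}
\Omega_{\text c}=4\ER-\lambda_*\frac{\hbar^2}{2mR^2}
=4\ER-\lambda_*\frac{(\hbar\omega_x)^2}{4U}.
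\label{Oc}
\end{equation}
For $\lambda>0$ the Dicke model gives $\sqrt{\lambda/2}$ in place of
$\Phi(\lambda)$. The true function lies strictly below this value, and by (II)
the difference stays bounded as $\lambda\to\infty$. At $\lambda=\lambda_*$ the
Dicke model predicts $P\approx1.9/(\kR R)$, whereas $P=o(1/\kR R)$. The order of
the error in Eq.~\ref{law} is therefore optimal.

The profile of the ordered state also differs from the single-mode picture. A
nonzero constant $u$, which gives every atom the same momentum, has infinite
$\mathcal F$. The actual profile vanishes at the surface as
\begin{equation}
u_\lambda(y)\propto(1-|y|)^{\sqrt6/2},\qquad|y|\to1 .
\label{exponent}
\end{equation}

\textbf{Normal and superradiant phases:} Both alternatives in (I) occur, so the
change of symmetry is exact in a finite cloud.

\smallskip\noindent
(IV) \textit{For each $\eta>0$ and sufficiently large $\kR R$, there are two
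polarized ground states whenever
$\Omega_0\le\Omega\le4\ER-(\lambda_*+\eta)\hbar^2/2mR^2$. If $U/\ER$ is also
bounded above, there is a constant $C'$ such that the ground state is unique and
exactly unpolarized whenever $4\ER+C'\ER(\kR R)^{-2/5}\le\Omega\le\Omega_1$.}

\bigskip
{\LARGE \textbf{Discussion}}

We have derived the Dicke polarization of Ref.~\cite{Hamner} from the full
trapped G-P energy and found the universal curve that replaces it near the
transition. In a fixed trap $R\propto N^{1/3}$, so the shift in Eq.~\ref{Oc}
scales as $N^{-2/3}$ and the polarization in the window as $N^{-1/3}$. The same
powers describe the quantum rounding of the Dicke transition~\cite{Vidal}, but
here they arise from the spatial structure of a classical field. For the axial
frequencies and chemical potential quoted in Ref.~\cite{Hamner}, Eq.~\ref{Oc}
gives a shift of order $10^{-4}$ to $10^{-3}\ER$. This is consistent with the
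agreement reported there. Resolving the shift would require a shorter cloud and
closely matched scattering lengths.

Our results concern 1D mean-field theory and imply nothing about the collective
entanglement discussed in Ref.~\cite{Hasan}. Equation~\ref{Oc} is the threshold
for polarization on the scale $1/(\kR R)$. For $\lambda\le\lambda_*$, outside the
range covered by (IV), we have not excluded a residual polarization of smaller
order originating in the surface layer. Deciding this point, and extending the
scaling limit to the collective modes, remain open problems.

\bigskip
{\LARGE \textbf{Methods}}

\textbf{Real form of the G-P equation:} We set $\hbar=2m=\kR=1$ and absorb
$\sqrt g$ into $\psi$. The symbol $\lesssim$ denotes an inequality up to a
constant, and $[uv]=\im(\bar uv)$. Let
\[
\gamma=\min(\Omega/4,1),\quad\epsilon=1-\gamma,\quad t=\Omega/4-\gamma,\quad
q=\sqrt{1-\gamma^2}=P_{\text D},\quad\rho=U(1-x^2/R^2).
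\]
Write $\psi_\uparrow=(a-ib)/\sqrt2$ and $\psi_\downarrow=-(a+ib)/\sqrt2$, and
identify $\psi$ with $(a,b)$. Then $\Theta$ is complex conjugation, the density
is $n=|a|^2+|b|^2$, and the spin density is
$s=|\psi_\uparrow|^2-|\psi_\downarrow|^2=2[ab]$. Completing the square gives
\[
\mathcal E\equiv gE=\langle\psi,K\psi\rangle+\int\left(\tfrac12n^2-\rho n\right),
\qquad\langle\psi,K\psi\rangle=\int\left(|\xi|^2+4t|b|^2\right),
\]
where $\xi=(c,d)=\mathcal D\psi\equiv(\epsilon a-b',\,a'+(1+\gamma)b)$. With
$W=n-\rho$ and the real operator $h=K+W$, the G-P equation $h\psi=0$ becomes
\begin{equation}
a'=d-(1+\gamma)b,\quad b'=\epsilon a-c,\quad
c'=-(1+\gamma)d-(W+4t)b,\quad d'=\epsilon c+Wa .
\label{sys}
\end{equation}
Define $X=\re(\bar ab)$, $G=\re(\bar ad-\bar bc)$ and $H=\re(\bar ac+\bar bd)$.
For any solution of this linear system, differentiation gives
\begin{align}
G'&=|\xi|^2+4t|b|^2+W|\psi|^2,\label{G}\\
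H'&=-2\gamma G-4\gamma\re(\bar bc)-4tX,\label{H}\\
X'&=\epsilon|\psi|^2-2|b|^2+\re(\bar bd-\bar ac).\label{X}
\end{align}
The mass current, proportional to $[ad]-[bc]$, is constant. At finite energy
both the current and $G$ are integrable. Hence $[ad]=[bc]$, and $G\to0$ at
infinity.

\textbf{Uniqueness of the ground state:} We enlarge the problem to mixed states,
as is done for rotating gases~\cite{Seiringer}, and use the rank-deficiency
argument of low-rank optimization~\cite{Journee}. Minimize
$\sum_{j=1}^3\langle f_j,Kf_j\rangle+\int(n^2/2-\rho n)$ over three real spinors,
with $n=\sum|f_j|^2$. The trap provides compactness, so a minimizer exists, and
each $f_j$ lies in $\ker h$.

An element of $\ker h$ that vanishes at a point beyond which $W>0$ vanishes
identically, by Eqs.~\ref{G} and \ref{sys}. Thus $\dim\ker h\le2$, and a rotation
among the $f_j$ makes $f_3=0$. Varying $f_3$ now gives $h\ge0$. For
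$\psi=f_1+if_2$ and any competitor $\tilde\psi$,
\[
\mathcal E[\tilde\psi]-\mathcal E[\psi]
=\langle\tilde\psi,h\tilde\psi\rangle+\tfrac12\int(\tilde n-n)^2 .
\]
All ground states therefore have the same density and belong to $\ker h$, with
\begin{equation}
h\ge0 .
\label{pos}
\end{equation}
The minimal energy is concave in $\mu$, and the uniqueness of $n$ makes it
continuously differentiable. Every $N>0$ is thus attained, and the minimizers at
fixed $N$ and at fixed $\mu$ coincide.

If $\dim\ker h=1$, statement (I) follows. Otherwise let the columns of $F(x)$ be
a real basis of the kernel. If a kernel element vanishes at some point, its
restriction to the half-line beyond that point has zero energy by Eq.~\ref{G}.
By Eq.~\ref{pos} the restriction also solves Eq.~\ref{sys}, and so the element is
zero. Hence $\det F$ never vanishes. For $\psi=F\alpha$ with
$\alpha\in\mathbb C^2$,
\[
s=2[\alpha_1\alpha_2]\det F,\qquad n=\tr F\Gamma F^T,\qquad
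\Gamma=\re(\alpha\alpha^\dagger).
\]
Either $s$ has no zero, or $\psi$ is real up to a phase. Since $\Gamma$
determines $\alpha$ up to a phase and conjugation, it remains to show that $n$
determines $\Gamma$.

Let $J(a,b)=(-b,a)$ and $\sigma_3=\mathrm{diag}(1,-1)$. Up to a constant,
$K=-(\partial_x-J)^2-\Omega\sigma_3/2$. Put $\tilde F=e^{-Jx}F$. The matrix
$Q=\tilde F'\tilde F^{-1}$ is symmetric, because the Wronskian of decaying
solutions vanishes. It satisfies
\[
Q'+Q^2=\text{scalar}-\tfrac12\Omega\,\sigma(x),\qquad
\sigma(x)=e^{-Jx}\sigma_3e^{Jx}.
\]
Suppose that $\Sigma=\tilde F\,\delta\Gamma\,\tilde F^T$ is traceless for all
$x$, with $\delta\Gamma$ symmetric. From $\Sigma'=Q\Sigma+\Sigma Q$ we obtain
$\tr Q\Sigma=0$. For symmetric $2\times2$ matrices this implies
$\Sigma'=(\tr Q)\Sigma$ and $\tr Q^2\Sigma=0$. Differentiating $\tr Q\Sigma=0$
then gives $\tr\sigma(x)\Sigma=0$. But $\Sigma$ has a fixed direction, while
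$\sigma(x)$ rotates through all traceless symmetric directions. Thus
$\delta\Gamma=0$, which proves (I).

\textbf{Local energy estimates:} The energy of the surface
layer~\cite{Dalfovo} is much larger than the energy that decides the transition,
so the estimates must be local. Define
\begin{gather*}
z=(R^2-x^2)/R,\qquad\rho_L=UL/R,\qquad e_L=L^{-4}+(\epsilon+t)L^{-2},\\
\ell=1+(R/U)^{1/5}+[(\epsilon+t)R/U]^{1/3}\lesssim R^{1/3}.
\end{gather*}
Then $\rho=Uz/R$, and $e_L\lesssim\rho_L$ for $L\ge\ell/8$. The shell
$I_L=\{L\le z\le2L\}$ has length $\lesssim L$. We show that, for
$\ell/4\le L\le R$,
\begin{gather}
\int_{I_L}\left(|\xi|^2+t|b|^2+W^2\right)\lesssim L\rho_Le_L,\qquad
\int_{I_L}n\lesssim L\rho_L,\label{shell}\\
\int_{I_L}|b|^2\lesssim L\rho_L(\epsilon+L^{-2}),\label{b}\\
\int_{z\le\ell}n^2\lesssim\ell\rho_\ell^2,\qquad
\int_{z\le\ell}n\lesssim\ell\rho_\ell\lesssim UR^{-1/3}.\label{edge}
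\end{gather}

Let $0\le\zeta\le1$ be a cutoff with $|\zeta'|\lesssim L^{-1}$ and
$|\zeta''|\lesssim L^{-2}$. Multiplying Eq.~\ref{X} by $\zeta^k$, with $k=2$ or
$6$, and integrating by parts gives
\begin{equation}
\int\zeta^k|b|^2\lesssim\int\left(\epsilon\zeta^kn+\zeta^k|\psi||\xi|
+L^{-2}\zeta^{k-2}n\right).
\label{interp}
\end{equation}
Equations~\ref{G} and \ref{H} give
\[
\int\zeta^8\left(|\xi|^2+4t|b|^2+Wn\right)
=-\frac1{2\gamma}\int(\zeta^8)''H
+\int(\zeta^8)'\left[2\re(\bar bc)+\frac{2t}{\gamma}X\right].
\]
The integrands on the right are bounded by constants times
$L^{-2}\zeta^6|\psi||\xi|$, $L^{-1}\zeta^7|b||\xi|$ and $tL^{-1}\zeta^7|a||b|$.
Young's inequality, with Eq.~\ref{interp} at $k=6$ for the second one, yields
\begin{equation}
\frac12\int\zeta^8\left(|\xi|^2+4t|b|^2\right)+\int\zeta^8Wn
\le Ce_L\int\zeta^4n .
\label{cac}
\end{equation}

First take $\ell/8\le L\le R$, with $\zeta=1$ on $I_L$ and support in
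$\{L/2\le z\le4L\}$. We construct a trial spinor of density $\zeta^8\rho$. Let
\[
A=\sqrt{(1+\gamma)\rho/2}\;\zeta^4,\qquad
f_0=\left(Ae^{iqx},\,-\frac{(Ae^{iqx})'}{1+\gamma}\right).
\]
Then $\mathcal Df_0=\big((A''+2iqA')e^{iqx}/(1+\gamma),\,0\big)$ and
$|f_0|^2=\zeta^8\rho(1+\kappa)$, where $\kappa=(A'/A)^2/(2+2\gamma)$ and
$|\kappa'|\lesssim(\zeta L)^{-3}$. Put $f=f_0/\sqrt{1+\kappa}$. The derivative of
the normalizing factor adds $O(\rho_L^{1/2}L^{-3})$ to $\mathcal Df$. Since
$qt=0$ and $q^2\le2\epsilon$, we have
$\langle f,Kf\rangle\lesssim L\rho_Le_L$. Equation~\ref{pos} therefore gives
\[
-\int\zeta^8W\rho\le CL\rho_Le_L .
\]
Add this to Eq.~\ref{cac} and use $Wn-W\rho=W^2$. The remaining term satisfies
\[
Ce_L\int\zeta^4n\le\frac12\int\zeta^8W^2+C'L(\rho_Le_L+e_L^2),
\]
and Eq.~\ref{shell} follows. If $t\le L^{-2}$, Eq.~\ref{b} follows from
Eq.~\ref{interp} at $k=2$ and Eq.~\ref{shell} on the adjacent shells, because
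$\sqrt{e_L}\lesssim\epsilon+L^{-2}$. If $t>L^{-2}$, it follows from the term
$t|b|^2$ in Eq.~\ref{shell}.

Next take $L=\ell$, with $\zeta=1$ for $z\le\ell$ and $\zeta=0$ for $z\ge2\ell$.
On $z\le-M\ell$ we have $-\rho\ge M\rho_\ell$. For a large constant $M$ this
absorbs the corresponding part of the right side of Eq.~\ref{cac}, leaving
\[
\int\zeta^8n^2+\rho_\ell\int_{z\le-M\ell}n
\lesssim\rho_\ell\int_{z\ge-M\ell}\zeta^4n
\lesssim\rho_\ell\Big(\ell\int\zeta^8n^2\Big)^{1/2}.
\]
This proves Eq.~\ref{edge}.

\textbf{Derivation of the Dicke polarization:} Over dyadic values of $L\le R$,
both $\sum\rho_L$ and $\sum\rho_L^{1/2}$ are $\lesssim U$. Equation~\ref{shell}
gives $\int_{I_L}|W|\lesssim\rho_L^{1/2}$. Together with Eq.~\ref{edge}, this
shows that $\int n=\frac43UR+O(U)$. To prove (II) it remains to show that
$\int|s-qn|\lesssim U$.

The region $z\le\ell$ is covered by Eq.~\ref{edge}. On a shell with
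$qL\lesssim1$, the bound $s\le2|a||b|$ and Eq.~\ref{b} give
\begin{equation}
\int_{I_L}(s+qn)\lesssim\rho_L .
\label{small}
\end{equation}
This settles the case $q=0$. For $q>0$ we have $t=0$, and only the interval
$z\ge L_0=\max(\ell,4\pi/q)$ is left. Define
\[
\Lambda=qX+i\left(|b|^2-\tfrac12\epsilon n\right),\qquad
T=\epsilon|a|^2+(1+\gamma)|b|^2=q^2n+2\gamma\im\Lambda .
\]
Direct expansion gives $T^2-q^2s^2=4|\Lambda|^2$. Since $T\ge0$ and, by (I),
$s\ge0$, it follows that $q|s-qn|\le4|\Lambda|$. Equation~\ref{sys} gives
\[
|\Lambda'-2iq\Lambda|+|T'|\lesssim q|\psi||\xi|+|b||\xi| .
\]
On an interval $I$ of length $\pi/q$, set
\[
\mathcal R_I=\int_I\left(q|\psi||\xi|+|b||\xi|+q^2|\rho'|+q^3|W|\right).
\]
Then, on $I$,
\[
\Lambda=\Lambda_0e^{2iqx}+O(\mathcal R_I),\qquad
2\gamma\im\Lambda=\text{const}-q^2W+O(\mathcal R_I).
\]
Multiplying the second relation by $e^{-2iqx}$ and averaging over $I$ removes the
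constant, so $|\Lambda_0|\lesssim\mathcal R_I$. Hence
$\int_I|s-qn|\lesssim q^{-2}\mathcal R_I$.

Cover $\{z\ge L_0\}$ by disjoint intervals of this length, all contained in
$\{z\ge L_0/2\}$. On the shells involved, $qL\gtrsim1$ and
$e_L\lesssim q^2/L^2$. By Eqs.~\ref{shell} and \ref{b}, each shell contributes
$\lesssim\rho_L+\rho_L^{1/2}$ to $q^{-2}\sum_I\mathcal R_I$. Summation proves
(II).

\textbf{Limit in the critical window:} Let $\lambda_\pm=\max(\pm\lambda,0)$, so
that $\epsilon=\lambda_+/4R^2$ and $4t=\lambda_-/R^2$. Rescale
\[
(a,b,c,d)(Ry)=\sqrt U\,\big(\hat a,\ \hat b/R,\ \hat c/R^2,\ \hat d/R^2\big)(y).
\]
By Eqs.~\ref{shell} and \ref{b}, the four new functions are bounded in
$L^2_{\rm loc}(-1,1)$, and $W/U\to0$ in the same space. They satisfy
$\hat a'=\hat d/R-(1+\gamma)\hat b$ and $\hat b'=\lambda_+\hat a/4-\hat c$. Along
a subsequence, $\hat a$ and $\hat b$ therefore converge locally uniformly,
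$\hat a'$ strongly in $L^2_{\rm loc}$, and $\hat c$ weakly. The limits obey
\begin{equation}
\hat a=\phi e^{-i\theta},\qquad\hat b=-\tfrac12\hat a',\qquad
\hat c=\tfrac14\lambda_+\hat a+\tfrac12\hat a'' .
\label{limits}
\end{equation}
With $u=\theta'\in H^1_{\rm loc}$, this gives $Rs/n\to u\ge0$ locally uniformly.

To find the equation for $u$, take a real $v\in C_c^\infty(-1,1)$. Let
$\vartheta'(x)=v(x/R)/R$, and apply Eq.~\ref{pos} to
\[
f=e^{-i\vartheta}\left(a,\ b+\frac{i\vartheta'a}{1+\gamma}\right).
\]
One finds $\mathcal Df=e^{-i\vartheta}(c+\delta c,\,d)$ and
$|f|^2-n=\re(\bar a\chi)$, where
\[
\delta c=i\vartheta'b-\frac{i(\vartheta'a)'+\vartheta'^2a}{1+\gamma},\qquad
\chi=\frac{\vartheta'^2a}{(1+\gamma)^2}-\frac{2i\vartheta'b}{1+\gamma}.
\]
Since $\langle\psi,h\psi\rangle=0$,
\begin{equation}
0\le\int\left[2\re(\bar c\,\delta c)+|\delta c|^2+(4t+W)\re(\bar a\chi)\right]dx .
\label{var}
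\end{equation}
The last of Eqs.~\ref{sys} eliminates $W$:
\[
\int W\re(\bar a\chi)=-\re\int(\bar d\chi'+\epsilon\bar c\chi)=O(UR^{-4}).
\]
Here we used the $L^2(dx)$ bounds
$\|c\|+\|d\|+\|\chi\|+R\|\chi'\|\lesssim U^{1/2}R^{-3/2}$ on the support of
$\vartheta'$.

Multiply Eq.~\ref{var} by $R^3/U$. The rescaled $\delta c$ converges strongly, so
we can pass to the limit. The result is the change of
$\int(|\hat c|^2+\lambda_-|\hat b|^2)$ in Eq.~\ref{limits} under $u\to u+v$. Now
\begin{gather*}
|\hat c|^2+\lambda_-|\hat b|^2
=\tfrac14\left(|\hat a''|^2-\lambda\phi^2u^2\right)+\text{terms independent of }u,\\
|\hat a''|^2=\phi''^2+\phi^2(u'^2+u^4)+(2\phi'^2-4\phi\phi'')u^2+(2\phi\phi'u^2)',
\end{gather*}
and $2\phi'^2-4\phi\phi''=6/\phi^2-2$. We conclude that
\begin{equation}
\mathcal F[u+v]-\mathcal F[u]\ge0,
\label{min}
\end{equation}
with the difference integrated over the support of $v$. In particular, $u$ solves
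Eq.~\ref{EL}. If $\lambda>\lambda_*$, a small $v$ lowers $\mathcal F[0]$, so
$u\not\equiv0$.

\textbf{Solution of the scaling equation:} The boundary condition on $u$ follows
from the estimates. The function $w=\phi u\ge0$ satisfies
\begin{equation}
w''=(V-\lambda)w+\frac{2w^3}{\phi^2},\qquad V=\frac{3+2y^2}{(1-y^2)^2}.
\label{w}
\end{equation}
With $r=1-|y|$, we have $V=5/(4r^2)+O(1/r)$. Thus $w''\ge w/r^2$ for small $r$,
and $w$ is convex there. Because $w\le2|\hat b|$, Eq.~\ref{b} bounds $\int w^2dy$
uniformly on dyadic shells. Convexity then gives $w\lesssim r^{-1/2}$.

The equation $w''=w/r^2$ has the solutions $r^{(1\pm\sqrt5)/2}$, and
$(\sqrt5-1)/2>1/2$. For a sufficiently large constant $M$ and every $\eta>0$, the
maximum principle gives
\[
w\le\eta\,r^{(1-\sqrt5)/2}+Mr^{(1+\sqrt5)/2}
\]
near the edge. Letting $\eta\to0$ and using convexity again, we find that $u$,
$w$ and $w'$ vanish at $y=\pm1$, and that $w\in H_0^1$. The same argument applies
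to any bounded nonnegative solution of Eq.~\ref{EL}.

A nonzero solution is strictly positive, and multiplying Eq.~\ref{w} by $w$ shows
that $\lambda>\lambda_*$. Uniqueness follows from the usual argument for
sublinear equations~\cite{Brezis}. For two positive solutions,
\[
(w_1'w_2-w_1w_2')'=2w_1w_2(w_1^2-w_2^2)/\phi^2 .
\]
On a maximal interval with $w_1>w_2$, the Wronskian would increase strictly from
a nonnegative to a nonpositive value, which is impossible.

Every subsequential limit therefore equals $u_\lambda$. This also proves the
existence of the positive solution for $\lambda>\lambda_*$. By Eqs.~\ref{edge}
and \ref{small}, the region $z\le\eta R$ contributes
$\lesssim U(\eta+R^{-1/3})$ to $\int s$. The local limit can thus be integrated,
which completes the proof of (III).

At the regular singular points $y=\pm1$, the indicial equation
$\beta(\beta-1)=5/4$ gives $w\propto r^{(1+\sqrt6)/2}$, which is
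Eq.~\ref{exponent}. Evaluating Eq.~\ref{EL} at the maximum of $u_\lambda$ gives
$u_\lambda^2<\lambda/2$, and hence $\Phi<\sqrt{\lambda/2}$.

Finally, let $u_*>0$ be the lowest eigenfunction for Eq.~\ref{lam}, with
$\int\phi^2u_*^2=1$. The Rayleigh quotient of $u_\lambda$ is below $\lambda$, and
$\lambda_*$ is simple and isolated. As $\lambda\downarrow\lambda_*$, the
normalized $u_\lambda$ therefore tends to $u_*$ in the energy norm. The
convergence is uniform, since $|u|\lesssim\|w'\|_2$. Projecting Eq.~\ref{EL} onto
$u_*$ gives the square-root onset
\[
u_\lambda=\left(\frac{\lambda-\lambda_*}{2\int\phi^2u_*^4}\right)^{1/2}
\big(u_*+o(1)\big).
\]

\textbf{Value of the threshold:} Let $\nu=\sqrt6$. The operator
$\mathcal L=-\partial_y\phi^2\partial_y+6/\phi^2-2$ has the complete set of
eigenfunctions $\phi^\nu C_k^{(\nu+1/2)}(y)$, where $C_k^{(\nu+1/2)}$ are
Gegenbauer polynomials. Its eigenvalues are $l_k=(\nu+k)(\nu+k+1)-2$, so that
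$l_0=4+\sqrt6$ and $l_2=10+5\sqrt6$. The lowest eigenvalue of
$\mathcal L-\lambda\phi^2$ has an even eigenfunction and changes sign at
$\lambda_*$.

Multiplication by $\phi^2$ couples $k=0$ only to $k=0$ and $2$. In the normalized
basis, the three-term recurrence gives the matrix elements
\begin{gather*}
B_{00}=\frac{2\nu+2}{2\nu+3}\approx0.87340,\qquad
B_{02}^2=\frac{4(\nu+1)}{(2\nu+3)^2(2\nu+5)}\approx0.02234,\\
B_{22}=1-\frac{4(\nu+1)}{(2\nu+3)(2\nu+5)}-\frac{3(2\nu+3)}{(2\nu+5)(2\nu+7)}
\approx0.62235 .
\end{gather*}
At $\lambda=7.31$,
\[
(l_0-\lambda B_{00})(l_2-\lambda B_{22})<1.16<1.19<\lambda^2B_{02}^2 ,
\]
so the operator has a negative direction. On even functions orthogonal to $k=0$
it is bounded below by $l_2-\lambda$. At $\lambda=7.29$,
\[
(l_0-\lambda B_{00})(l_2-\lambda)>1.22>1.19>\lambda^2B_{02}^2 ,
\]
so the operator is positive. This proves the bounds in Eq.~\ref{lam}.

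\textbf{The two phases at finite size:} The first part of (IV) follows from (II)
when $\lambda$ exceeds a large constant, since $q\ge\sqrt\lambda/2R$. For bounded
$\lambda\ge\lambda_*+\eta$ it follows from (III).

For the second part, suppose that a sequence of polarized ground states has
bounded $U$ and $tR^{2/5}\to\infty$. Here $\gamma=1$ and $\epsilon=0$. At a point
$x\ge R$, choose real kernel elements $f_1,f_2$ with values $(1,0)$ and $(0,1)$,
and let $G_1,G_2$ be their functions $G$. As $s$ is proportional to
$\det(f_1,f_2)$, Eqs.~\ref{sys} and \ref{G} give
\[
s'/s=d_1-c_2=G_1+G_2<0,
\]
because $W>0$ beyond $x$. Similarly, $s'>0$ for $x\le-R$. Hence $s$ attains its
maximum at a point $|x_0|<R$.

Along the sequence, $\ell$ is of order $(tR)^{1/3}$ and $\ell\sqrt t\to\infty$.
Equations~\ref{shell} and \ref{edge} give $\int W^2dx\lesssim t/R$ on each
interval $|x-x_0|\le M/\sqrt t$ with fixed $M$. In the variable
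$\tau=\sqrt t\,(x-x_0)$, this reads
\[
\int_{|\tau|\le M}(W/t^2)^2\,d\tau\lesssim t^{-5/2}R^{-1}\to0 .
\]
Divide $b$, $c$ and $d$ by $t^{1/2}$, $t$ and $t^{3/2}$, respectively.
Equation~\ref{sys} becomes
\[
a'=td-2b,\quad b'=-c,\quad c'=-2d-(4+W/t)b,\quad d'=(W/t^2)a .
\]
The six brackets of $a,b,c,d$ obey a closed linear system. Normalize their vector
to unit length at $\tau=0$, and pass to a subsequence on which this vector and
$t$ converge. The limit is a nonzero solution on the whole line, with $[ab]$
bounded, $[ad]=[bc]$, and
\begin{gather*}
[ab]'=-t[bd]-[ac],\qquad[ac]'=-t[cd]-4[bc]-4[ab],\\
[bc]'=-2[bd],\qquad[bd]'=-[cd],\qquad[cd]'=-4[bd].
\end{gather*}
These equations imply
\[
(\partial_\tau^2-4)[bd]=0,\qquad(\partial_\tau^2-4)[ab]'=-8(1+t)[bd].
\]
Boundedness forces $[ab]$ to be constant. Then $[bd]=[cd]=[ac]=0$ and
$[bc]=-[ab]$. The algebraic identity $[ab][cd]-[ac][bd]+[ad][bc]=0$ survives in
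the limit and now gives $[ab]=0$. All six brackets vanish, contradicting the
normalization. This completes the proof of (IV).

\begin{thebibliography}{99}
\bibitem{Lin} Lin, Y.-J., Jim\'enez-Garc\'ia, K. \& Spielman, I. B.
Spin-orbit-coupled Bose-Einstein condensates. \textit{Nature} \textbf{471}, 83
(2011).

\bibitem{Li} Li, Y., Pitaevskii, L. P. \& Stringari, S. Quantum tricriticality
and phase transitions in spin-orbit coupled Bose-Einstein condensates.
\textit{Phys. Rev. Lett.} \textbf{108}, 225301 (2012).

\bibitem{Review} Martone, G. I. \& Stringari, S. Two-component ultracold Bose
gases with spin-orbit coupling. Preprint at arXiv:2608.10722 (2026).

\bibitem{ZCZ} Zhang, Y., Chen, G. \& Zhang, C. Tunable spin-orbit coupling and
quantum phase transition in a trapped Bose-Einstein condensate. \textit{Sci.
Rep.} \textbf{3}, 1937 (2013).

\bibitem{Hamner} Hamner, C. \textit{et al.} Dicke-type phase transition in a
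spin-orbit-coupled Bose-Einstein condensate. \textit{Nat. Commun.} \textbf{5},
4023 (2014).

\bibitem{Dicke} Dicke, R. H. Coherence in spontaneous radiation processes.
\textit{Phys. Rev.} \textbf{93}, 99 (1954).

\bibitem{Hepp} Hepp, K. \& Lieb, E. H. On the superradiant phase transition for
molecules in a quantized radiation field: the Dicke maser model. \textit{Ann.
Phys.} \textbf{76}, 360 (1973).

\bibitem{Hasan} Hasan, M. S. \& Gietka, K. Simulating cavity QED with spin-orbit
coupled Bose-Einstein condensates revisited. Preprint at arXiv:2603.28368 (2026).

\bibitem{Zhu} Zhu, C., Dong, L. \& Pu, H. Harmonically trapped atoms with
spin-orbit coupling. Preprint at arXiv:1601.01335 (2016).

\bibitem{Chen} Chen, L., Pu, H., Yu, Z.-Q. \& Zhang, Y. Collective excitation of
a trapped Bose-Einstein condensate with spin-orbit coupling. \textit{Phys. Rev.
A} \textbf{95}, 033616 (2017).

\bibitem{Bao} Bao, W. \& Cai, Y. Ground states and dynamics of
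spin-orbit-coupled Bose-Einstein condensates. \textit{SIAM J. Appl. Math.}
\textbf{75}, 492 (2015).

\bibitem{Vicari} Campostrini, M. \& Vicari, E. Critical behavior and scaling in
trapped systems. \textit{Phys. Rev. Lett.} \textbf{102}, 240601 (2009).

\bibitem{Po} Po, H. C. \& Zhou, Q. A two-dimensional algebraic quantum liquid
produced by an atomic simulator of the quantum Lifshitz model. \textit{Nat.
Commun.} \textbf{6}, 8012 (2015).

\bibitem{DLMF} Olver, F. W. J. \textit{et al.} (eds) \textit{NIST Handbook of
Mathematical Functions}, Ch. 30 (Cambridge University Press, 2010).

\bibitem{Vidal} Vidal, J. \& Dusuel, S. Finite-size scaling exponents in the
Dicke model. \textit{Europhys. Lett.} \textbf{74}, 817 (2006).

\bibitem{Seiringer} Seiringer, R. Gross-Pitaevskii theory of the rotating Bose
gas. \textit{Commun. Math. Phys.} \textbf{229}, 491 (2002).

\bibitem{Journee} Journ\'ee, M., Bach, F., Absil, P.-A. \& Sepulchre, R. Low-rank
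optimization on the cone of positive semidefinite matrices. \textit{SIAM J.
Optim.} \textbf{20}, 2327 (2010).

\bibitem{Dalfovo} Dalfovo, F., Pitaevskii, L. \& Stringari, S. Order parameter at
the boundary of a trapped Bose gas. \textit{Phys. Rev. A} \textbf{54}, 4213
(1996).

\bibitem{Brezis} Brezis, H. \& Oswald, L. Remarks on sublinear elliptic
equations. \textit{Nonlinear Anal.} \textbf{10}, 55 (1986).
\end{thebibliography}
\end{document}
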